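\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\fq}{\preccurlyeq}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\title{The M\"obius function of the floor quotient order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the M\"obius function $\mu_1$ of the floor
quotient order, in which a positive integer $d$ lies below $n$ if
$d=\fl{n/k}$ for some positive integer $k$. For each fixed $a$ we prove that
\[
\mu_1(a,n)=\Phi_a(\log_2\log n)\,\frac{n}{\log n}
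+O\Bigl(\frac{n}{\log^2 n}\Bigr),
\]
where $\Phi_a$ is a smooth function of period one and mean zero that does
not vanish identically. This solves a problem of Lagarias and Richman. It
follows that $\mu_1(a,n)$ is unbounded in both directions and keeps its sign
on infinitely many intervals $[N,N^{1+\gamma}]$, with $\gamma>0$ fixed. We
also prove the uniform bound $\mu_1(a,n)=O(1+n/a^2)$, which lowers the
exponent in the known bound $(n/a)^{1.729}$ to its optimal value~$1$.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer $d$ is a \emph{floor quotient} of $n$, written $d\fq n$,
if $d=\fl{n/k}$ for some positive integer $k$. For example, the floor
quotients of $20$ are $1$, $2$, $3$, $4$, $5$, $6$, $10$ and $20$. Since
$\fl{\fl{n/k}/l}=\fl{n/(kl)}$, the relation $\fq$ is a partial order on the
positive integers. It contains the divisibility order and is contained in
the usual linear order. We denote its M\"obius function by $\mu_1$, and keep
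the symbol $\mu$ for the M\"obius function of number theory.

Cardinal~\cite{cardinal} used the floor quotients of $n$ to index a family
of matrices connected with the Mertens function and the Riemann hypothesis.
The poset itself was introduced by Lagarias and Richman~\cite{lr}, with its
M\"obius function as a main object of study. They showed that
$\mu_1(\fl{n/k},n)=\mu(k)$ for $k\le\sqrt n$, so that $|\mu_1(a,n)|\le1$
whenever $a\ge\sqrt n$. By counting chains they obtained the general bound
\begin{equation}\label{eq-old}
|\mu_1(a,n)|\le (n/a)^{\alpha_0},
\end{equation}
where $\alpha_0\approx1.729$ is defined by $\zeta(\alpha_0)=2$. They also
proved that $\mu_1(1,n)$ alternates in sign along some increasing sequence
$(\ell_j)$ with $\ell_{j+1}\le2\ell_j^2-2$; see
\cite[Theorems~1.4--1.6]{lr}. Their computations suggested that $\mu_1(1,n)$
is unbounded, that its absolute value exceeds $n^{0.6}$ infinitely often,
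and that it has very long runs of constant sign. They left its asymptotic
growth as an open problem \cite[Section~7]{lr}. As far as we know, even
unboundedness has not been proved before.

In this paper we solve this problem. Our main result is that, for each fixed
$a$, the ratio of $\mu_1(a,n)$ to $n/\log n$ differs by $O(1/\log n)$ from a
nonzero periodic function of $\log\log n$. One period corresponds to passing
from $n$ to $n^2$. This confirms all three of the experimental observations,
and shows that the maximal order of $|\mu_1(1,n)|$ is $n/\log n$. We also
prove a bound that is uniform in $a$. It shows that, up to a constant
factor, \eqref{eq-old} holds with exponent $1$, and by the main result it
holds with no smaller exponent.

The proofs rest on a recurrence for $\mu_1$. If each floor quotient $d$ of
$n$ is counted once for every $k$ with $\fl{n/k}=d$, then the sum that
defines $\mu_1$ can be inverted with the help of $\mu$. Only the floor
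quotients below $\sqrt n$ are overcounted in this way. We can therefore
express $\mu_1(a,n)$ through the values $\mu_1(a,d)$ with $d\le\sqrt n$, and
iterate. The harder task is to show that the resulting periodic function is
not zero. If it were, then all smooth local averages of $\mu_1(a,\cdot)$
would be negligible, even over very short intervals. We deduce from this, by
Poisson summation, that $\mu_1(a,n)$ would vanish for all large $n$, which
is impossible. No numerical computation or unproved hypothesis is involved.

Section~\ref{sec-defs} contains notation and the basic identities. In
Section~\ref{sec-main} we state the results and their corollaries, and prove
the uniform bound and the asymptotic formula. The nonvanishing of the
periodic factor is the subject of Section~\ref{sec-nonzero}. We close in
Section~\ref{sec-last} with some questions that our method leaves open.

\section{Definitions and Preliminaries}\label{sec-defs}

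We fix a positive integer $a$ and write
\[
f(n)=\mu_1(a,n),\qquad \delta(n)=f(n)-f(n-1),
\]
where $f(0)=0$, and $f(n)=0$ unless $a\fq n$. For real $x\ge0$ we put
$f(x)=f(\fl x)$. Let $\chi_d(x)$ be $1$ if $d=\fl{x/k}$ for some positive
integer $k$, and $0$ otherwise. The definition of the M\"obius function of a
poset then reads
\begin{equation}\label{eq-def}
\sum_{d\ge1}f(d)\chi_d(x)=r(x),
\end{equation}
where $r$ is the indicator function of $[a,a+1)$.

We write $X\ll Y$ for $X=O(Y)$, and $[P]$ for the number that is $1$ if $P$
holds and $0$ otherwise. Implied constants may depend on $a$ unless they are
said to be absolute. A function $h$ on $\RR$ is \emph{rapidly decreasing} if
it vanishes on $(-\infty,0)$ and satisfies $h(u)\ll_B(1+u)^{-B}$ on
$[0,\infty)$ for every $B$. We use the prime number theorem in the form
\begin{equation}\label{eq-pnt}
M(x):=\sum_{k\le x}\mu(k)\ll_B\frac{x}{(\log 2x)^{B}},\qquad
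\sum_{k\le x}\frac{\mu(k)}k\ll_B\frac1{(\log 2x)^{B}},
\end{equation}
valid for $x\ge1$ and every $B$; see \cite[Chapter~6]{mv}.

The equation $\fl{x/k}=d$ says that $x$ lies in $[kd,k(d+1))$. The number of
its solutions $k$ is
\[
m_d(x)=\fl{x/d}-\fl{x/(d+1)}.
\]
The intervals $[kd,k(d+1))$ with $k<d$ are disjoint and lie to the left of
$d^2$, while those with $k\ge d$ have union $[d^2,\infty)$. Hence
\begin{equation}\label{eq-chi}
\chi_d(x)=m_d(x)\ \text{ for }x<d^2,\qquad \chi_d(x)=1\ \text{ for }x\ge d^2.
\end{equation}
For a function $\varphi$ on the positive integers, define
\[
\Lambda_d(\varphi)=\sum_{k=1}^{d}\varphi(kd)-\sum_{k=1}^{d-1}\varphi(k(d+1)).
\]
We need three forms of \eqref{eq-def}. For $a=1$, the third one is the
recursion of Lagarias and Richman \cite[Theorem~1.7]{lr}.

\begin{lemma}\label{lem-ident}
Let $x>0$, let $\varphi$ be finitely supported, and let $n$ be a positive
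integer with $b=\fl{\sqrt n}$. Then
\begin{align}
\sum_{k\ge1}f(x/k)&=r(x)+\sum_{d\le\sqrt x}f(d)\bigl(m_d(x)-1\bigr),
\label{eq-over}\\
\sum_{d\ge1}f(d)\Lambda_d(\varphi)&=\varphi(a)-\varphi(a+1),\label{eq-test}\\
\sum_{d\mid n,\ d>\sqrt n}\delta(d)&=[n=a]-[n=a+1]
-f(b)\,\bigl[n\in\{b^2,b(b+1)\}\bigr].\label{eq-diff}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq-over} is $\sum_d f(d)m_d(x)$, so \eqref{eq-over}
follows from \eqref{eq-def} and \eqref{eq-chi}. The function $\chi_d$ jumps
by $1$ at $kd$ for $k\le d$, and by $-1$ at $k(d+1)$ for $k<d$. Summing the
jumps of both sides of \eqref{eq-def} against $\varphi$ gives
\eqref{eq-test}. If $\varphi$ is the indicator function of $\{n\}$, then the
left side of \eqref{eq-test} is
\[
\sum_{d\mid n,\ n/d\le d}f(d)-\sum_{d\mid n,\ n/d\le d-2}f(d-1).
\]
Since $d>\sqrt n$ means $n/d\le d-1$, this gives \eqref{eq-diff}.
\end{proof}

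Let $A(x)=\sum_{n\le x}|\delta(n)|$, so that $|f(x)|\le A(x)$. Our starting
estimate is the following crude relative of \eqref{eq-old}.

\begin{lemma}\label{lem-crude}
There is an absolute constant $C_0$ such that $A(x)\le C_0(x/a)^{9/5}$ for
all $x>0$.
\end{lemma}

\begin{proof}
We have $A(x)=0$ for $x<a$, so it suffices to consider integers $x\ge a$.
Solving \eqref{eq-diff} for $\delta(n)$ when $n\ge2$, and using
$\delta(1)=[a=1]$, we get
\[
A(x)\le2+\sum_{k\ge2}A(x/k)+2\sqrt x\,A(\sqrt x).
\]
By convexity, $\sum_{k\ge2}k^{-9/5}\le\int_{3/2}^\infty u^{-9/5}\,du<0.91$.
Choose $x_0$ with $2x_0^{-2/5}\le0.04$, and choose $C_0\ge40$ so that the
bound holds for the finitely many pairs of integers $a\le x\le x_0$. For
$x>x_0$, induction gives
$A(x)\le2+0.95\,C_0(x/a)^{9/5}\le C_0(x/a)^{9/5}$.
\end{proof}

\section{The Main Results}\label{sec-main}

We prove three theorems. The first concerns all intervals of the poset at
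once, and the other two concern intervals with a fixed lower end.

\begin{theorem}[Uniform Bound]\label{thm-uniform}
There is an absolute constant $C$ such that, for all positive integers $a$
and $n$,
\[
|\mu_1(a,n)|\le1+C\,\frac{n}{a^2}.
\]
\end{theorem}

\begin{theorem}[Asymptotic Formula]\label{thm-asym}
For each positive integer $a$ there is an infinitely differentiable function
$\Phi_a\colon\RR\to\RR$ of period $1$, with
$\int_0^1\Phi_a(\theta)\,d\theta=0$, such that for $n\ge2$
\[
\mu_1(a,n)=\Phi_a(\log_2\log n)\,\frac n{\log n}
+O_a\Bigl(\frac n{\log^2n}\Bigr).
\]
Here $\log$ is the natural logarithm and $\log_2$ is the logarithm to
base~$2$.
\end{theorem}

\begin{theorem}[Nonvanishing]\label{thm-nonzero}
None of the functions $\Phi_a$ is identically zero.
\end{theorem}

We first record what these theorems say about size and sign.

\begin{corollary}\label{cor-size}
For every $a$,
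\[
-\infty<\liminf_{n\to\infty}\frac{\mu_1(a,n)}{n/\log n}<0<
\limsup_{n\to\infty}\frac{\mu_1(a,n)}{n/\log n}<\infty.
\]
A bound $|\mu_1(a,n)|\le C_\alpha(n/a)^\alpha$ holds for all $a\le n$ if and
only if $\alpha\ge1$.
\end{corollary}

\begin{proof}
The sequence $\log_2\log n$ tends to infinity and its increments tend to
zero. The two limits are therefore the minimum and the maximum of $\Phi_a$,
which is a nonzero continuous function of mean zero. This also rules out
$\alpha<1$. The case $\alpha\ge1$ follows from Theorem~\ref{thm-uniform}.
\end{proof}

\begin{corollary}\label{cor-sign}
For every $a$ and each sign $\varepsilon\in\{1,-1\}$ there are constants
$\xi>1$ and $c,\gamma>0$ with the following property. If $N=\xi^{2^j}$ for a
sufficiently large integer $j$, then
\[
\varepsilon\,\mu_1(a,n)\ge\frac{cn}{\log n}\qquad
\text{for all }n\in[N,N^{1+\gamma}].
\]
In particular, the set of $n$ with $\varepsilon\mu_1(a,n)>0$ has upper
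density $1$ and lower density $0$.
\end{corollary}

\begin{proof}
Choose $c>0$ and $\theta_1<\theta_2$ with $\varepsilon\Phi_a\ge2c$ on
$[\theta_1,\theta_2]$. Then apply Theorem~\ref{thm-asym}, with
$\log\xi=2^{\theta_1}$ and $1+\gamma=2^{\theta_2-\theta_1}$.
\end{proof}

Thus the bound $\ell_{j+1}\le2\ell_j^2-2$ for the sign changes of
$\mu_1(1,n)$ cannot be improved to $\ell_{j+1}\le\ell_j^{1+o(1)}$.

\subsection{The recurrence}

For real $t$ and $u$, put
\[
g(t)=e^{-t}f(e^t),\qquad
K(u)=\sum_{k\le e^u}\mu(k)\Bigl(\frac1k-e^{-u}\Bigr).
\]
Both functions vanish for negative arguments. The function $K$ is locally
absolutely continuous on $\RR$, with $K'(u)=e^{-u}M(e^u)$ almost everywhere.
By \eqref{eq-pnt}, both $K$ and $K'$ are rapidly decreasing. For $z>0$,
termwise integration gives
\[
\int_0^\infty K(u)e^{-zu}\,du=\frac1{z(z+1)\zeta(1+z)},
\]
and letting $z\to0$ we see that $\int K=1$. For a locally bounded function
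$h$ that vanishes on $(-\infty,0)$, define
\[
(\cT h)(t)=\int_\RR h(\tau)K(t-2\tau)\,d\tau .
\]
The integral only involves the values of $h$ on $[0,t/2]$.

\begin{proposition}\label{pro-rec}
We have $g=\cT g+q$, where $q$ is rapidly decreasing and $\int q=0$.
Moreover, with an absolute implied constant,
\begin{equation}\label{eq-q}
x\,|q(\log x)|\le m_a(x)+O(x/a^2)\qquad(x>0).
\end{equation}
\end{proposition}

\begin{proof}
Define $E(x)$ for $x>0$ by
\begin{equation}\label{eq-E}
\sum_{k\ge1}f(x/k)=\int_0^{\sqrt x}f(v)\Bigl(\frac x{v^2}-1\Bigr)dv+E(x).
\end{equation}
Then $E(x)=0$ for $x<1$. Let $x\ge1$ and $b=\fl{\sqrt x}$. Writing
$\{\cdot\}$ for the fractional part, we have
\[
m_d(x)-1-\int_d^{d+1}\Bigl(\frac x{v^2}-1\Bigr)dv
=\Bigl\{\frac x{d+1}\Bigr\}-\Bigl\{\frac xd\Bigr\}.
\]
Hence \eqref{eq-over} and summation by parts give
\[
E(x)-r(x)=-\sum_{d\le b}\delta(d)\Bigl\{\frac xd\Bigr\}
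+f(b)\Bigl\{\frac x{b+1}\Bigr\}
+f(b)\int_{\sqrt x}^{b+1}\Bigl(\frac x{v^2}-1\Bigr)dv.
\]
So $E(x)-r(x)$ vanishes for $x<a^2$, and by Lemma~\ref{lem-crude}
\begin{equation}\label{eq-Ebound}
|E(x)-r(x)|\le3A(\sqrt x)\le3C_0(x/a^2)^{9/10}.
\end{equation}
The total variation of $E$ on $(0,Y]$ is $O(Y^2)$ for $Y\ge1$. Indeed, the
left side of \eqref{eq-E} has variation at most $\sum_kA(Y/k)\ll Y^{9/5}$,
and the integral has derivative $\int_0^{\sqrt x}f(v)v^{-2}\,dv\ll x^{2/5}$.

M\"obius inversion of \eqref{eq-E} yields
\[
f(x)=\int_0^{\sqrt x}f(v)\sum_{k\le x/v^2}\mu(k)\Bigl(\frac x{kv^2}-1\Bigr)dv
+\sum_{k\le x}\mu(k)E(x/k).
\]
On substituting $x=e^t$ and $v=e^\tau$, this becomes $g=\cT g+q$ with
\[
q(\log x)=\frac1x\sum_{k\le x}\mu(k)E(x/k).
\]
Now \eqref{eq-q} follows from \eqref{eq-Ebound}, because
$\sum_kr(x/k)=m_a(x)$ and $\sum_{k\le X}(X/k)^{9/10}\le10X$.

To show that $q$ is rapidly decreasing, we split the sum as in the proof of
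Axer's theorem \cite[Section~8.1]{mv}. Let $x$ be large and
$Y=(\log x)^{10B}$. By \eqref{eq-Ebound}, the terms with $k\le x/Y$
contribute $O(xY^{-1/10})$ to the sum. By summation by parts, the other
terms contribute $O(Y^2\max_{v\le x}|M(v)|)$. Both quantities are
$O_B(x(\log x)^{-B})$, the second one by \eqref{eq-pnt}.

Finally, for $z>0$ we have
\[
\int_0^\infty q(t)e^{-zt}\,dt
=\frac1{\zeta(1+z)}\int_1^\infty E(x)x^{-2-z}\,dx.
\]
The last integral stays bounded as $z\to0$, by \eqref{eq-Ebound}. Hence
$\int q=0$.
\end{proof}

Equations that link the values of a function near $t$ and near $t/2$ are
well known to produce oscillations periodic in $\log t$; see, for instance,
Kato and McLeod~\cite{km}. We solve ours by iteration. Write
$h_{[i]}(u)=2^ih(2^iu)$, and let
\[
W_j=K_{[1]}*K_{[2]}*\dotsb*K_{[j]},
\]
where $*$ denotes convolution on $\RR$ and $W_0$ is the unit mass at $0$.
Since $(\cT h)(t)=\frac12(h*K_{[1]})(t/2)$, induction gives
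\begin{equation}\label{eq-iter}
(\cT^jh)(t)=2^{-j}(h*W_j)(2^{-j}t).
\end{equation}
For functions that vanish on $(-\infty,0)$, and for $B\ge0$, we use the norm
\[
\|h\|_B=\int_0^\infty|h(u)|(1+u)^B\,du.
\]
It is submultiplicative under convolution, and $\|h_{[i]}\|_B\le\|h\|_B$ for
$i\ge0$.

\begin{lemma}\label{lem-W}
There is a function $W$ such that $\|W-W_j\|_B\ll_B2^{-j}$ for all $j\ge1$
and $B\ge0$. In particular, $\|W_j\|_0$ is bounded by an absolute constant.
\end{lemma}

\begin{proof}
For $v\ge0$ we have $\|W_j(\cdot-v)-W_j\|_B\le v(1+v)^B\|W_j'\|_B$. Since
$\int K_{[j+1]}=1$, it follows that
\[
\|W_{j+1}-W_j\|_B\le2^{-j-1}\|K\|_{B+1}\|W_j'\|_B .
\]
For $j\ge2$ we have $W_j'=(K_{[1]})'*(W_{j-1})_{[1]}$, and so
\[
\|W_{j+1}-W_j\|_B\ll_B2^{-j}\|W_{j-1}\|_B .
\]
Thus $\max_{1\le i\le j}\|W_i\|_B$ grows by a factor of at most
$1+O_B(2^{-j})$ when $j$ is increased by one. It is therefore bounded. The
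last display now shows that $W_j$ converges at the stated rate.
\end{proof}

By \eqref{eq-iter} and Lemma~\ref{lem-W}, we have
$(\cT^jg)(t)\ll2^{-j}\sup_{[0,t]}|g|$, which tends to zero for fixed $t$.
Iterating Proposition~\ref{pro-rec} therefore gives
\begin{equation}\label{eq-series}
g(t)=\sum_{j\ge0}(\cT^jq)(t)=\sum_{j\ge0}2^{-j}(q*W_j)(2^{-j}t).
\end{equation}

\subsection{Proof of the uniform bound}

All constants in this subsection are absolute. We have
\[
\int_0^Xm_a(x)\,dx\le\sum_{k\le X/a}k\le(X/a)^2 .
\]
Together with \eqref{eq-q}, this shows that the integral of $|q|$ over any
interval of length one is $O(a^{-2})$. As $K$ is rapidly decreasing, we get
$\sup|\cT q|\ll a^{-2}$. Applying \eqref{eq-iter} to $h=\cT q$ and using
Lemma~\ref{lem-W}, we obtain $\sup|\cT^jq|\ll2^{-j}a^{-2}$ for all $j\ge1$.
Hence \eqref{eq-series} and \eqref{eq-q} give
\[
|f(n)|\le m_a(n)+O(n/a^2).
\]
Since $m_a(n)\le1+n/a^2$, Theorem~\ref{thm-uniform} follows.

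\subsection{Proof of the asymptotic formula}

Put $h_j=q*W_j$ and $h=q*W$. Each $h_j$ is rapidly decreasing, and
$\int h=\int q\cdot\int W=0$.

For $l\ge1$ the function $W_l$ has $l-1$ continuous derivatives on $\RR$,
all rapidly decreasing, because each derivative can be placed on a different
factor. For $j>l$ we have $W_j=W_l*(W_{j-l})_{[l]}$, and in the limit
$W=W_l*W_{[l]}$. Since $l$ is arbitrary, $h$ is infinitely differentiable on
$\RR$ and all its derivatives are rapidly decreasing. In particular, they
vanish to infinite order at $0$. Hence
\[
\Phi_a(\theta)=\sum_{j\in\ZZ}2^{\theta-j}h(2^{\theta-j})
\]
is an infinitely differentiable function of period $1$. Its integral over
$[0,1]$ is $(\log 2)^{-1}\int h=0$.

For $j>4$ we have $h-h_j=W_4*q*(W-W_{j-4})_{[4]}$. By Lemma~\ref{lem-W},
this function and its first three derivatives are $O(2^{-j}(1+u)^{-3})$ for
$u\ge0$. They vanish for $u\le0$, so
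\[
h(u)-h_j(u)\ll2^{-j}\min(u^3,u^{-3})\qquad(u>0).
\]
Let $t\ge\log2$. Replacing $h_j$ by $h$ in the terms $j>4$ of
\eqref{eq-series} causes an error
\[
\ll\sum_{j>4}4^{-j}\min\bigl((t/2^j)^3,(2^j/t)^3\bigr)\ll t^{-2}.
\]
The terms $0\le j\le4$ of \eqref{eq-series} are $O(t^{-2})$, and so is
$\sum_{j=-\infty}^42^{-j}h(2^{-j}t)$. Therefore
\[
g(t)=\sum_{j\in\ZZ}2^{-j}h(2^{-j}t)+O(t^{-2})
=\frac{\Phi_a(\log_2t)}t+O(t^{-2}).
\]
Taking $t=\log n$ proves Theorem~\ref{thm-asym}.

\section{The nonvanishing of the periodic factor}\label{sec-nonzero}

In this section we prove Theorem~\ref{thm-nonzero}. We assume throughout,
for a contradiction, that $\Phi_a$ is identically zero. By
Theorem~\ref{thm-asym}, we then have $f(n)\ll n/(\log2n)^2$. Write
$\sigma=\re s$ and $\br s=|s|+2$. The series
\[
L(s)=\sum_{n\ge1}f(n)n^{-s}
\]
converges absolutely and uniformly for $\sigma\ge2$.

The argument consists of five claims. The first two show that $L$ is an
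entire function of slow growth. The third converts this into a statement
about local averages of $f$. The last two pass from the averages to the
individual values.

\subsection{Analytic continuation}

For $\sigma>2$, let
\[
D(s)=\sum_{d\ge1}f(d)\bigl(d^{-s}-(d+1)^{-s}\bigr).
\]

\begin{lemma}\label{lem-fe}
There are polynomials $\alpha_k$ and $\beta_k$ of degree at most $k$, with
$\alpha_1(s)=s$ and $\beta_0(s)=1$, such that for each integer $R\ge1$ and
for $\sigma>2$
\begin{align}
D(s)&=\sum_{k=1}^R\alpha_k(s)L(s+k)+Q_R(s),\label{eq-D}\\
\sum_{k=0}^{R-1}\beta_k(s)L(2s+k)&=(s-1)\zeta(s)D(s)+P_R(s).\label{eq-L}
\end{align}
Here $Q_R$ is holomorphic for $\sigma>1-R$, and $P_R$ is holomorphic for
$\sigma>1-R/2$. On closed vertical strips of finite width inside these
half-planes, we have $Q_R(s)\ll\br s^{R+1}$ and $P_R(s)\ll\br s^{R+2}$.
\end{lemma}

\begin{proof}
All the estimates below are uniform for $d\ge1$ and for $s$ in such a strip.
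Taylor's formula for $(1+1/d)^{-s}$ gives
\[
d^{-s}-(d+1)^{-s}=-\sum_{k=1}^R\binom{-s}kd^{-s-k}
+O\bigl(\br s^{R+1}d^{-\sigma-R-1}\bigr).
\]
Multiplying by $f(d)\ll d$ and summing over $d$, we obtain \eqref{eq-D}.

For $\sigma>2$, identity \eqref{eq-test} extends to $\varphi(n)=n^{-s}$ by
absolute convergence. Put $H_s(d)=(s-1)d^s\sum_{k\ge d}k^{-s}$, which
continues to an entire function of $s$. Completing the two sums in
$\Lambda_d(\varphi)$, we find
\[
(s-1)\Lambda_d(\varphi)=(s-1)\zeta(s)\bigl(d^{-s}-(d+1)^{-s}\bigr)-\kappa_d(s),
\]
where
\[
\kappa_d(s)=d^{-2s}(1+1/d)^{-s}\bigl(H_s(d+1)-H_s(d)\bigr).
\]
Consequently
\begin{equation}\label{eq-kappa}
\sum_{d\ge1}f(d)\kappa_d(s)
=(s-1)\zeta(s)D(s)-(s-1)\bigl(a^{-s}-(a+1)^{-s}\bigr).
\end{equation}
For $\sigma>-R$, the Euler--Maclaurin formula gives
\[
H_s(d)=d+\frac{s-1}2+\sum_{k=2}^{R+1}\frac{B_k}{k!}\,(s-1)s\dotsm(s+k-2)\,d^{1-k}
+O\bigl(\br s^{R+2}d^{-R}\bigr),
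\]
where the $B_k$ are the Bernoulli numbers. The coefficient of $d^{1-k}$ has
degree at most $k$ in $s$, and the expansion of $(d+1)^{1-k}-d^{1-k}$ in
powers of $1/d$ starts with $d^{-k}$. Hence
\[
H_s(d+1)-H_s(d)=\sum_{k=0}^{R-1}\gamma_k(s)d^{-k}
+O\bigl(\br s^{R+2}d^{-R}\bigr),
\]
with $\gamma_0=1$ and $\deg\gamma_k\le k$. Multiply this by the bounded
quantity $(1+1/d)^{-s}$, expanding the latter in the $k$th term with
remainder $O(\br s^{R-k}d^{k-R})$. The result is
\[
\kappa_d(s)=\sum_{k=0}^{R-1}\beta_k(s)d^{-2s-k}
+O\bigl(\br s^{R+2}d^{-2\sigma-R}\bigr),
\]
with $\beta_0=1$ and $\deg\beta_k\le k$. Each remainder is entire in $s$,
and the sum of the remainders against $f(d)$ converges locally uniformly for
$2\sigma+R>2$. Thus \eqref{eq-L} follows from \eqref{eq-kappa}.
\end{proof}

\begin{claim}\label{cla-start}
The function $L$ extends holomorphically to $\sigma>1$, and it is bounded by
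a fixed power of $\br s$ for $\sigma\ge3/2$.
\end{claim}

\begin{proof}
Let $G(z)=L(2+z)$, which is bounded and continuous for $\re z\ge0$ and
holomorphic for $\re z>0$. Lemma~\ref{lem-fe}, with $R=1$ and $s=1+z$, gives
\begin{equation}\label{eq-double}
G(2z)=u(z)G(z)+v(z),\qquad u(z)=z(z+1)\zeta(1+z),
\end{equation}
where $v$ is holomorphic for $\re z>-1/2$. Both $u$ and $v$ have polynomial
growth in the strip $-1/4\le\re z\le0$. By analytic continuation and
continuity, \eqref{eq-double} holds for $\re z\ge0$. Since $u(0)=1$, it
forces $v(0)=0$. Iterating \eqref{eq-double} and using the continuity of $G$
at $0$, we get
\[
G(z)=G(0)\prod_{k\ge1}u(z/2^k)+\sum_{j\ge1}v(z/2^j)\prod_{k=1}^{j-1}u(z/2^k)
\qquad(\re z\ge0).
\]
The right side converges locally uniformly for $\re z>-1$, and so provides
the continuation. Only $O(\log\br z)$ of the points $z/2^k$ have modulus
greater than $1/4$. Hence $G(z)\ll\exp(C_1\log^2\br z)$ in the strip
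$-1/2\le\re z\le0$, for some constant $C_1$.

To improve this bound, put $m(Y)=1+\max_{|t|\le Y}|G(-\frac12+it)|$ for
$Y\ge2$. Let $\tau$ be real with $|\tau|\le Y/2$, and consider
$G(z)\exp((z-i\tau)^2)$, which is bounded in the strip. On $\re z=0$ it is
$O(1)$. On $\re z=-1/2$ it is $O(m(Y))$, because $|t-\tau|\ge|t|/2$ when
$|t|>Y$. Hadamard's three lines theorem gives
$G(-\frac14+i\tau)\ll m(Y)^{1/2}$, uniformly in $\tau$ and $Y$. By
\eqref{eq-double}, we conclude that
\[
m(Y)\ll Y^{C_2}m(Y)^{1/2}
\]
for some constant $C_2$, and so $m(Y)\ll Y^{2C_2}$. The
Phragm\'en--Lindel\"of principle extends this polynomial bound to the whole
strip.
\end{proof}

\begin{claim}\label{cla-entire}
The function $L$ is entire. There is a constant $\lambda_0$ such that, for
each integer $j\ge0$,
\[
L(s)\ll_j1+\br s^{\lambda_0+3j-\sigma}\qquad\text{for }\sigma\ge2-2^{j-1}.
\]
\end{claim}

\begin{proof}
Suppose that $L$ is holomorphic for $\sigma>2-c$, where $c>0$. Then
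\eqref{eq-D}, with $R$ large, continues $D$ to $\sigma>1-c$. Since
$\beta_0=1$, equation \eqref{eq-L} expresses $L(2s)$ through its right side
and the values $L(2s+k)$ with $k\ge1$. Moving to the left one unit at a
time, we continue $L$ to $\sigma>2-2c$. By Claim~\ref{cla-start}, it follows
that $L$ and $D$ are entire. Equations \eqref{eq-D} and \eqref{eq-L} now
hold wherever $Q_R$ and $P_R$, respectively, are defined.

For $j=0$ the bound holds by Claim~\ref{cla-start}, with some
$\lambda_0\ge4$. Assume it for $j$, put $\lambda=\lambda_0+3j$, and let
$1-2^{j-1}\le\sigma\le1$. Equation \eqref{eq-D} with
$R=\lceil2-\sigma\rceil$ gives $D(s)\ll\br s^{\lambda-\sigma}$. The standard
bounds for $\zeta$ in vertical strips \cite[Chapter~V]{titchmarsh} imply
$(s-1)\zeta(s)\ll\br s^{3-\sigma}$. So for $R=\lceil3-2\sigma\rceil$ the
right side of \eqref{eq-L} is $O(\br s^{\lambda+3-2\sigma})$. Only finitely
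many values of $R$ occur here, so these estimates are uniform.

We claim that $L(2s)\ll\br s^{\lambda+3-2\sigma}$ in the same range, and
again move to the left one unit at a time. For $1\le k<R$, the value
$L(2s+k)$ is either bounded by absolute convergence or has already been
estimated. In both cases
\[
\beta_k(s)L(2s+k)\ll\br s^k+\br s^{\lambda+3-2\sigma}
\ll\br s^{\lambda+3-2\sigma},
\]
and \eqref{eq-L} gives the estimate for $L(2s)$. This is the required bound
for $j+1$.
\end{proof}

\subsection{Local averages}

The point of Claim~\ref{cla-entire} is that the exponent of $\br s$ is
$|\sigma|+O(\log|\sigma|)$ as $\sigma\to-\infty$. This allows us to average
$f$ over very short intervals.

\begin{claim}\label{cla-average}
Let $0<\eta<1$, and let $p$ be a sufficiently large integer. If $Y\ge1$ and
$\psi$ is a smooth function with compact support in $(0,Y)$, then
\[
\sum_{n\ge1}f(n)\psi(n)\ll_{\eta,p}Y^{\eta p}\sup|\psi^{(p)}|.
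\]
\end{claim}

\begin{proof}
Let $\widetilde\psi(s)=\int_0^\infty\psi(v)v^{s-1}\,dv$. This is an entire
function that decays faster than any power of $\br s$ in vertical strips. By
Mellin inversion and Claim~\ref{cla-entire},
\[
\sum_{n\ge1}f(n)\psi(n)=\frac1{2\pi i}\int_{\re s=\sigma}L(s)\widetilde\psi(s)\,ds
\]
for every real $\sigma$. Choose $\sigma\in\ZZ+\frac12$ with
$\eta p-1<\sigma+p\le\eta p$. Integrating by parts $p$ times, we get
\[
\widetilde\psi(s)=\frac{(-1)^p}{s(s+1)\dotsm(s+p-1)}
\int_0^Y\psi^{(p)}(v)v^{s+p-1}\,dv
\ll\br s^{-p}\,Y^{\eta p}\sup|\psi^{(p)}|.
\]
On the same line, $L(s)\ll\br s^{(1-\eta)p+O(\log p)}$. When $p$ is large,
the exponent is at most $p-2$, and the claim follows.
\end{proof}

\begin{claim}\label{cla-twothirds}
We have $f(n)\ll n^{2/3}$.
\end{claim}

\begin{proof}
Let $\tau(n)$ be the number of divisors of $n$. From \eqref{eq-diff} and
$f(d)\ll d$ we get $\sum_{d\mid n}\delta(d)\ll\tau(n)\sqrt n$. M\"obius
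inversion gives $\delta(n)\ll\tau(n)^2\sqrt n\ll n^{3/5}$.

Fix a smooth function $\psi_0\ge0$ with support in $[-1,1]$ and
$\psi_0(0)=1$. For $n\ge2$, let $\psi(v)=\psi_0((v-n)/n^{1/15})$.
Claim~\ref{cla-average}, with $Y=2n$ and $\eta=1/15$, shows that
$\sum_df(d)\psi(d)\ll1$. On the support of $\psi$ we have
$f(d)-f(n)\ll n^{1/15+3/5}=n^{2/3}$. Since $\sum_d\psi(d)\ge1$, this proves
the claim.
\end{proof}

\subsection{Isolating a single value}

We now choose the function $\varphi$ in \eqref{eq-test} so that the left
side consists of one value of $\delta$, a smooth average of $f$, and a small
error. The choice combines Poisson summation with M\"obius inversion, in the
spirit of M\"untz's formula \cite[Section~2.11]{titchmarsh}.

\begin{claim}\label{cla-zero}
We have $\delta(y)=0$ for all sufficiently large integers $y$.
\end{claim}

\begin{proof}
We write $\widehat w(\xi)=\int w(x)e^{-2\pi ix\xi}\,dx$. Let $w$ be the
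convolution of the indicator function of $[-\frac12,\frac12]$ with a real,
even, smooth function that has support in $[-\frac14,\frac14]$ and integral
$1$. Then $w$ is even and smooth, with support in $[-\frac34,\frac34]$. Its
transform $\widehat w$ is an even Schwartz function that equals $1$ at $0$
and vanishes at all other integers.

Let $y$ be a large integer and $J=y^{1/12}$. Define
\[
\varphi_j(x)=\frac2j\cos\Bigl(\frac{2\pi x}{jy}\Bigr)\,w\Bigl(\frac x{jy^2}\Bigr),
\qquad\varphi=\sum_{j\le J}\mu(j)\varphi_j .
\]
Then $\varphi\ll J$ and $\varphi'\ll1/y$, and $\varphi(x)=0$ for
$x\ge y^3$. Put $S(d)=\sum_{k\ge1}\varphi(kd)$. Completing the two sums in
$\Lambda_d(\varphi)$ gives
\begin{equation}\label{eq-complete}
\Lambda_d(\varphi)=S(d)-S(d+1)-\sum_{j\le J}\mu(j)\Omega_j(d),
\end{equation}
where, with $N=d(d+1)$,
\[
\Omega_j(d)=\sum_{k\ge0}\bigl(\varphi_j(N+kd)-\varphi_j(N+k(d+1))\bigr).
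\]

\emph{Step 1: The error made in completing the sums.} We first show that
\begin{equation}\label{eq-Omega}
\Omega_j(d)\ll y/d^2 .
\end{equation}
Put $X=jy^2$. We may assume that $N<\frac34X$, since otherwise
$\Omega_j(d)=0$. We have
\[
\Omega_j(d)=-\int_d^{d+1}\sum_{k\ge0}k\,\varphi_j'(N+kv)\,dv,\qquad
\varphi_j'(x)=\frac2{j^2y}\re\Bigl(e^{2\pi ix/(jy)}w_1(x/X)\Bigr),
\]
where $w_1=2\pi iw+w'/y$. Fix $v\in[d,d+1]$, and let $\theta=v/(jy)$ and
$z=e^{2\pi i\theta}$. Our assumption on $N$ gives
$0<\theta\le\sqrt3/2+1/y\le0.9$, so $|1-z|\gg\theta$.

Let $U(t)=t\,w_1((N+tv)/X)$ for $t\ge0$, and $U(t)=0$ for $t<0$. This
function is continuous and has support in $[0,X/v]$. For $t>0$ it satisfies
$U'\ll1$ and $U''\ll v/X$. Hence $U'$ has total variation $O(1)$ on $\RR$,
and
\[
(1-z)^2\sum_{k\in\ZZ}U(k)z^k
=\sum_{k\in\ZZ}\bigl(U(k)-2U(k-1)+U(k-2)\bigr)z^k\ll1 .
\]
The integrand above is therefore $\ll(j^2y)^{-1}\theta^{-2}=y/v^2$, which
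proves \eqref{eq-Omega}.

For $d\le\sqrt y$ we do not complete the sums, but estimate directly:
\[
\Lambda_d(\varphi)=\varphi(d^2)+\sum_{k<d}\bigl(\varphi(kd)-\varphi(kd+k)\bigr)
\ll J+d^2/y\ll J .
\]
We insert this in \eqref{eq-test}, and use \eqref{eq-complete} and
\eqref{eq-Omega} for $d>\sqrt y$. By Claim~\ref{cla-twothirds}, we obtain
\begin{equation}\label{eq-S}
\sum_{d>\sqrt y}f(d)\bigl(S(d)-S(d+1)\bigr)
\ll J\sum_{d\le\sqrt y}d^{2/3}+Jy\sum_{d>\sqrt y}d^{-4/3}\ll y^{11/12}.
\end{equation}

\emph{Step 2: Poisson summation.} Let
$F(x)=\widehat w(x-y)+\widehat w(x+y)$. Then
$\widehat{\varphi_j}(\xi)=y^2F(jy^2\xi)$, and $F(0)=0$ because $y$ is a
nonzero integer. For integers $l\ge1$ and real $v>0$, put
\[
V_l(v)=\frac{y^2}v\,F\Bigl(\frac{ly^2}v\Bigr).
\]
Poisson's formula gives
$\sum_{k\ge1}\varphi_j(kd)=-\frac12\varphi_j(0)+\sum_{m\ge1}V_{jm}(d)$. The
numbers $c_l=\sum_{j\mid l,\,j\le J}\mu(j)$ satisfy $c_1=1$ and
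$|c_l|\le J$, and they vanish for $1<l\le J$. Therefore
\[
S(d)=-\tfrac12\varphi(0)+V_1(d)+\rho(d),\qquad\text{where }\
\rho(v)=\sum_{l>J}c_lV_l(v).
\]

If $1\le v\le y/2+1$, then $ly^2/v-y\ge ly/2$ for every $l$, and so
$V_1(v)+\rho(v)\ll y^{-10}$. Thus $S(d)-S(d+1)$ is $O(y^{-10})$ for
$d\le y/2$, and it is zero for $d\ge y^3$. Choose a smooth function $\omega$
that equals $1$ on $[y/2,y^3]$, has support in $[y/4,2y^3]$, and satisfies
$\omega^{(p)}\ll_py^{-p}$ for all $p\ge0$. Inserting the factor $\omega(d)$
changes the left side of \eqref{eq-S} by $O(1)$. Hence
\begin{equation}\label{eq-two}
\sum_df(d)\omega(d)\bigl(V_1(d)-V_1(d+1)\bigr)+\sum_df(d)\psi(d)\ll y^{11/12},
\end{equation}
where $\psi(v)=\omega(v)(\rho(v)-\rho(v+1))$.

\emph{Step 3: The second sum in \eqref{eq-two}.} Let $y/4\le v\le3y^3$. Put
$x_l=ly^2/v$ and $\Delta_l=1+|x_l-y|$. Every derivative of $F$ at $x_l$
decays faster than any power of $\Delta_l$. By the chain rule, for each
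$p\ge0$,
\[
V_l^{(p)}(v)\ll_p\frac{y^2}v\Bigl(\frac{1+x_l}v\Bigr)^p\Delta_l^{-2p-2}.
\]
We have $1+x_l\le2y\Delta_l$ and $1/v=x_l/(ly^2)\le2\Delta_l/(ly)$. So
$(1+x_l)/v\le4\Delta_l^2/l$, and
\[
V_l^{(p)}(v)\ll_py\,l^{-p}\Delta_l^{-2}.
\]
The points $x_l$ are $y^2/v$ apart, so
$\sum_l\Delta_l^{-2}\ll1+v/y^2\ll y$. It follows that
$\rho^{(p)}(v)\ll_py^3J^{-p}$. By Leibniz's rule, the same bound holds for
$\psi^{(p)}$. We apply Claim~\ref{cla-average} with $Y=3y^3$, with
$\eta=1/72$, and with a fixed large $p\ge72$. This gives
\[
\sum_df(d)\psi(d)\ll y^{p/24+3-p/12}\ll1 .
\]

\emph{Step 4: The first sum in \eqref{eq-two}.} We have
$V_1(y)=y(\widehat w(0)+\widehat w(2y))=y$. Let $d=y+k$ be any other positive
integer. If $|k|>\sqrt y$, then $|y^2/d-y|=y|k|/d\ge\sqrt y/2$, and so
$V_1(d)\ll y^{-10}$. If $0<|k|\le\sqrt y$, then
\[
\frac{y^2}d-y=-k+\frac{k^2}d,\qquad0<\frac{k^2}d\le2 .
\]
Since $\widehat w(-k)=0$, the mean value theorem gives
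$\widehat w(y^2/d-y)\ll(k^2/y)k^{-4}$, and hence $V_1(d)\ll k^{-2}$. By
Claim~\ref{cla-twothirds}, the first sum in \eqref{eq-two} is therefore
\[
y\bigl(f(y)-f(y-1)\bigr)+O(y^{2/3}).
\]

Substituting the results of Steps~3 and~4 in \eqref{eq-two}, we find that
$\delta(y)\ll y^{-1/12}$. As $\delta(y)$ is an integer, it is zero when $y$
is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonzero}]
By Claim~\ref{cla-zero}, there is a constant $c$ with $f(n)=c$ for all large
$n$. Equation \eqref{eq-def} then says that $c$ times the number of floor
quotients of $n$ is bounded. Since $n$ has at least $\fl{\sqrt n}$ floor
quotients, $c=0$.

As $f(a)=1$, there is a largest integer $b$ with $f(b)\ne0$, and $b\ge a$.
Moreover $b\ge2$, because $\mu_1(1,2)=-1$. We apply \eqref{eq-diff} to
$n=b^2$, which is greater than $a+1$. The right side is $-f(b)$. The left
side is zero, because $\delta(d)=0$ for $d>b+1$, and $b+1$ does not divide
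$b^2$. Thus $f(b)=0$, contrary to the choice of $b$. Hence $\Phi_a$ cannot
be identically zero.
\end{proof}

\section{Concluding remarks and open problems}\label{sec-last}

The proof of Theorem~\ref{thm-asym} expresses $\Phi_a$ as a convergent
series built from $q$ and $W$, where only $q$ depends on $a$. The proof of
Theorem~\ref{thm-nonzero}, however, is indirect. It gives no numerical lower
bound for $\max|\Phi_a|$, and it does not locate the zeros of $\Phi_a$.
These zeros matter, because Theorem~\ref{thm-asym} determines the sign of
$\mu_1(a,n)$ only when $\log_2\log n$ stays away from them.

\begin{question}
Does $\Phi_a$ have only finitely many zeros in $[0,1]$? How many does
$\Phi_1$ have?
\end{question}

Theorem~\ref{thm-uniform} is uniform in $a$, but it does not capture the
factor $1/\log n$ that appears when $a$ is fixed. The obstacle is that our
proof of the rapid decrease of $q$ does not retain the factor $a^{-2}$.

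\begin{question}
Is there an absolute constant $C$ such that, for all $a$ and $n$,
\[
|\mu_1(a,n)|\le1+\frac{Cn}{a^2\log(2+n/a^2)}\,?
\]
\end{question}

Lagarias and Richman~\cite{lr2} have also studied a family of orders that
interpolates between $\fq$ and divisibility. In the $m$th of them, $d$ lies
below $n$ if $md\fq mn$. Our starting identity \eqref{eq-over} uses the fact
that $\fl{n/k}$ lies below $n$ for every $k\le n$, and this fails when
$m\ge2$.

\begin{question}
How fast does the M\"obius function of the $m$th order grow when $m\ge2$? In
particular, is it still bounded by a linear function of $n$?
\end{question}

\end{document}
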